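\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-2}
\usepackage[hidelinks]{hyperref}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\VQ}{\mathcal{V}_Q}
\newcommand{\VP}{\mathcal{V}_P}
\newcommand{\ev}[1]{\langle #1\rangle_\xi}

\begin{document}

\title{Limits of mechanical cooling and squeezing under arbitrary quantum control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The optimal cooling and squeezing of a mechanical oscillator are known for several fixed control schemes. We determine the optimum over all controllers that couple to the position of the oscillator, whether they are coherent or measurement-based, nonlinear or time-dependent. For a high-$Q$ oscillator with thermalization rate $\gamma$, in units of its frequency, we find the attainable time-averaged position and momentum variances in closed form for every $\gamma$. For small $\gamma$ the lowest phonon number is $1.06\,\gamma^{2/3}$. Optimized sideband cooling gives $1.67\,\gamma^{2/3}$, and we prove that optimal homodyne feedback on a resonantly probed cavity cannot go below $\sqrt{\gamma/\pi}$ in this limit. Less than one phonon can be maintained if and only if $\gamma<1.71$, and momentum squeezing if and only if $\gamma<9/32\pi$. We construct controllers that approach these limits. We also show that homodyne detection produces conditional states that no such controller can maintain unconditionally.
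\end{abstract}

\maketitle

\section{Introduction}

Mechanical oscillators can now be held close to their ground state, both by feedback \cite{Rossi2018,Magrini2021} and by sideband cooling \cite{Aspelmeyer2014}. In either case the controller competes with thermal decoherence. The strength of this decoherence is set by $\gamma$, the thermalization rate divided by the mechanical frequency. It is natural to ask which states can be maintained at a given $\gamma$.

This question has been answered for particular schemes. Danilishin \emph{et al.}\ \cite{Danilishin2008} found the optimal linear feedback for a given linear measurement, and Miao \emph{et al.}\ \cite{Miao2010} applied it to detuned cavities. Isaksen and Andersen \cite{Isaksen2022} solved the linear-quadratic-Gaussian (LQG) problem for a resonantly probed cavity with homodyne detection, without the rotating wave approximation (RWA) or the adiabatic approximation. They obtained the lowest phonon number and quadrature variance for that apparatus. References~\cite{Danilishin2008,Isaksen2022} both find that the unconditional state produced by feedback is noisier than the conditional state inferred from the record, even at unlimited gain.

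Coherent controllers can do better \cite{Hamerly2012}. Jacobs \emph{et al.}\ \cite{Jacobs2015} optimized sideband cooling and found the phonon number $1.67\,\gamma^{2/3}$ for small $\gamma$. Squeezed light \cite{Clark2017}, optical loops \cite{Ernzer2023,Fujimoto2026} and modulated drives \cite{Liu2014,Kronwald2013} widen the choice further. Optimizing over all of these is difficult, since the coherent LQG problem is nonconvex in its usual form even for linear controllers \cite{Nurdin2009,Fujimoto2026}. The general limits we are aware of assume a bounded interaction strength \cite{Wang2013} or a particular class of linear networks \cite{Harwood2019,Massel2026}.

In this work we solve the problem for every controller that couples to the position of the oscillator. We show that the variances are bounded by two convex functionals of a single response function, that the bounds can be approached, and that the resulting minimization has an elementary solution. The ingredients are standard: the Kubo formula \cite{Kubo1957}, Gaussian integration by parts \cite{Novikov1965}, the bound of a noise spectrum by its commutator \cite{Clerk2010}, and water-filling \cite{Cover2006}. The idea of optimizing over the closed-loop response is familiar from linear control and is used in Ref.~\cite{Danilishin2008}. To our knowledge, the bound for general controllers and its exact solution are new.

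Section~\ref{sec:model} presents the model and its solution. In Sec.~\ref{sec:results} we compare the solution with existing schemes, in Sec.~\ref{sec:feas} we consider experimental parameters, and Sec.~\ref{sec:concl} concludes. The proofs are given in the appendices.

\section{The Physical Model}\label{sec:model}

We consider an oscillator of frequency $\Omega_m$ with dimensionless quadratures obeying $[Q,P]=i$, and we set $\hbar=\Omega_m=1$. For damping rate $\Gamma_m$ and bath occupation $\bar n$, the normalized thermalization rate is $\gamma=\Gamma_m(\bar n+1/2)/\Omega_m$. We use the non-RWA environment of Ref.~\cite{Isaksen2022} in the high-$Q$ limit, $\Gamma_m\to0$ at fixed $\gamma>0$:
\begin{equation}\label{eq:env}
\mathcal L_{\rm env}\rho=-\gamma[Q,[Q,\rho]].
\end{equation}
This generator is of Lindblad form. It describes a classical Gaussian force $\xi$ with $\E[\xi(t)\xi(t')]=2\gamma\delta(t-t')$, where $\E$ is the average over $\xi$. Appendix~\ref{app:finiteQ} treats a microscopic thermal bath with nonzero damping.

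The controller is any other quantum system. It includes all cavities, fields, detectors and memories, so that the joint evolution is unitary for each realization of $\xi$. The Hamiltonian is
\begin{equation}\label{eq:H}
H=\tfrac12(Q^2+P^2)-\xi(t)Q+H_C(t),\quad [H_C(t),Q]=0,
\end{equation}
where $H_C$ contains the controller and its interaction with the oscillator. White-noise limits, with coupling operators that commute with $Q$, are included. We call a controller \emph{admissible} if it has this form, if $H_C$ and the initial state do not depend on $\xi$, and if the second moments of $Q$ and $P$ remain bounded.

This class contains nonlinear radiation pressure, parametric modulation, pulsed drives, squeezed inputs and couplings of the position to qubits. It also contains any adaptive measurement of the outgoing light followed by any feedback force. It excludes direct monitoring of the thermal bath and direct coupling to $P$.

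We write $V_{QQ}$ and $V_{PP}$ for the unconditional variances. A bar denotes the long-time average, which we assume to exist whenever we use it. The phonon number is $n=(\bar V_{QQ}+\bar V_{PP}-1)/2$; nonzero means would only add to the occupation. Equation~\eqref{eq:H} gives $\dot Q=P$, so $\dot V_{QQ}=2V_{QP}$ and $\bar V_{QP}=0$.

For an interval $[t_0,t_0+t_w]$ we also define the window
\begin{equation}\label{eq:window}
h(t)=\sqrt{2/t_w}\,\sin[\pi(t-t_0)/t_w],
\end{equation}
with $h=0$ outside, and the averages $V^h=\int h^2V\,dt$. An integration by parts shows that $V^h\to\bar V$ as $t_w\to\infty$.

\subsection{Optimal control formalism}

For a real function $p(\omega)$ on $\omega>0$, define
\begin{subequations}\label{eq:functionals}
\begin{align}
\VQ[p]&=\int_0^\infty\Big(\frac{|p|}{2\omega}+\frac{\pi\gamma p^2}{\omega^2}\Big)d\omega,\\
\VP[p]&=\int_0^\infty\Big(\frac{\omega|p|}{2}+\pi\gamma p^2\Big)d\omega .
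\end{align}
\end{subequations}
The control problem is reduced to these functionals by two statements.

\emph{Necessity} (Appendix~\ref{app:bound}). For every admissible controller and every window there is a function $p$ with $\int_0^\infty p\,d\omega=1$ such that
\begin{equation}\label{eq:bound}
V^h_{QQ}\ge\VQ[p],\qquad V^h_{PP}+\frac{\pi^2}{t_w^2}V^h_{QQ}\ge\VP[p].
\end{equation}

\emph{Sufficiency} (Appendix~\ref{app:real}). Let $p$ be normalized, Lipschitz continuous, positive on an interval $0<\omega_-<\omega<\omega_+<\infty$ and zero elsewhere. Then there are stable linear controllers whose steady-state variances are arbitrarily close to $\VQ[p]$ and $\VP[p]$.

For a linear time-invariant loop with susceptibility $\chi$, the function is $p=2\omega\Imag\chi/\pi$, and its normalization is the oscillator-strength sum rule. The terms linear in $|p|$ are the quantum fluctuations that must accompany this response. They favor a narrow line. The quadratic terms are the motion driven by $\xi$, and they favor a broad line.

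\subsection{Optimal control for mechanical cooling}

For $0<\alpha<\pi/2$, let
\begin{subequations}\label{eq:param}
\begin{align}
\gamma_\alpha&=\frac{\tan\alpha-\alpha}{2\pi\cos\alpha},\\
v_Q(\alpha)&=\frac{\alpha-\sin\alpha\cos\alpha}{4(\sin\alpha-\alpha\cos\alpha)},\\
v_P(\alpha)&=\frac{2\sin^3\alpha}{3\cos\alpha\,(\sin\alpha-\alpha\cos\alpha)}-3v_Q(\alpha).
\end{align}
\end{subequations}
The function $\gamma_\alpha$ increases from $0$ to $\infty$, so $\gamma_\alpha=\gamma$ fixes $\alpha$. In Appendix~\ref{app:min} we show that $\VQ+\VP$ is minimized by
\begin{equation}\label{eq:pstar}
p_*(\omega)=\frac{\omega}{4\pi\gamma}\Big[\frac{2\omega\sec\alpha}{1+\omega^2}-1\Big]_+,
\end{equation}
where $[x]_+=\max(x,0)$, and that $\VQ[p_*]=v_Q$ and $\VP[p_*]=v_P$. The optimal line is confined to the band between $\omega_\pm=\sec\alpha\pm\tan\alpha$.

Necessity with $t_w\to\infty$ and sufficiency now give the main result. \emph{The infimum of the phonon number over all admissible controllers is}
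\begin{equation}\label{eq:nstar}
n_*(\gamma)=\frac{v_Q(\alpha)+v_P(\alpha)-1}{2},\qquad\gamma_\alpha=\gamma .
\end{equation}
It increases with $\gamma$, because the functionals do. Expanding at the two ends of the range of $\alpha$,
\begin{equation}\label{eq:asymp}
n_*\simeq\begin{cases}
\frac{3}{20}(6\pi\gamma)^{2/3}\approx1.06\,\gamma^{2/3},&\gamma\to0,\\[3pt]
\frac13\sqrt{2\pi\gamma}\approx0.84\,\gamma^{1/2},&\gamma\to\infty .
\end{cases}
\end{equation}

\subsection{Optimal control for mechanical squeezing}

Substituting $p(\omega)=\tilde p(\omega/s)/s$ turns $s\VQ[p]$ and $\VP[p]/s$ into $\VQ[\tilde p]$ and $\VP[\tilde p]$, with $\gamma$ replaced by $\gamma/s^2$. Hence every admissible controller satisfies
\begin{equation}\label{eq:region}
s\bar V_{QQ}+\frac{\bar V_{PP}}{s}\ge1+2n_*(\gamma/s^2)\quad\text{for all }s>0 .
\end{equation}
Equality is approached at the points
\begin{equation}\label{eq:curve}
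(\bar V_{QQ},\bar V_{PP})=\Big(\frac{v_Q(\alpha)}{s},\,s\,v_P(\alpha)\Big),\quad s=\sqrt{\frac{\gamma}{\gamma_\alpha}},
\end{equation}
where $\alpha$ now runs over $(0,\pi/2)$.

Along this curve $\bar V_{QQ}$ takes every positive value, so Eq.~\eqref{eq:region} excludes all points below it. Points above it are reached by adding a sinusoidal force with a random phase. If this force drives motion of amplitude $q$ at frequency $\omega$, it adds $(q^2/2,\omega^2q^2/2)$ to the variances, which is an arbitrary positive pair. \emph{The closure of the set of attainable variances is therefore exactly the region on and above the curve \eqref{eq:curve}.}

\subsection{Controllers that approach the limit}\label{sec:controllers}

The controllers used for sufficiency are multimode versions of the standard linearized optomechanical system,
\begin{equation}\label{eq:network}
H_C=\sum_j\big(\Delta_ja_j^\dagger a_j+2g_jQX_j\big),\quad X_j=\frac{a_j+a_j^\dagger}{\sqrt2},
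\end{equation}
in which every mode decays into vacuum at the same rate $\kappa_f$. The detunings fill the band with spacing $\delta$, and
\begin{equation}\label{eq:couplings}
g_j^2=\frac{p(\Delta_j)\,\delta}{4\Delta_j|\chi_p(\Delta_j)|^2},\quad
\chi_p(z)=\int\frac{p(\nu)\,d\nu}{\nu^2-z^2},
\end{equation}
where $\chi_p$ is continued to the real axis from above. One further, far-detuned mode supplies a static optical spring. The limit is approached by taking $\delta\to0$ and then $\kappa_f\to0$. All drives are constant and all inputs are vacuum.

The same dynamics can be produced by measurement-based feedback. Take a resonantly probed bad cavity, and send its output through passive filter cavities with detunings $\Delta_j$ before the homodyne detector. Then apply a force proportional to the photocurrent. For unit efficiency and no delay, this reproduces the master equation of the network \eqref{eq:network} exactly (Appendix~\ref{app:real}). The construction is a measurement-based counterpart of the field-mediated sideband cooling of Refs.~\cite{Hamerly2012,Jacobs2015}.

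\section{Results and discussion}\label{sec:results}

\subsection{Mechanical cooling}

We first compare with the scheme of Ref.~\cite{Isaksen2022}, a resonant cavity whose output goes directly to a homodyne detector. Let $n_{\rm hom}(\gamma)$ be its phonon number under optimal LQG feedback with the environment \eqref{eq:env}, minimized over the coupling $g$, linewidth $\kappa$, homodyne angle $\theta$ and efficiency $\eta$. In Appendix~\ref{app:hom} we prove that
\begin{equation}\label{eq:hom}
\liminf_{\gamma\to0}\frac{n_{\rm hom}(\gamma)}{\sqrt\gamma}\ge\frac1{\sqrt\pi}.
\end{equation}
The square-root law was known for broadband phase readout \cite{Danilishin2008}. Equation~\eqref{eq:hom} shows that no choice of linewidth or angle avoids it. The ratio $n_{\rm hom}/n_*$ thus diverges at least as fast as $\gamma^{-1/6}$.

Sideband cooling is the network \eqref{eq:network} with one mode at $\Delta=1$. To leading order its steady state has
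\begin{equation}\label{eq:sideband}
n\simeq\frac{\gamma}{\kappa_f}+\frac{\gamma\kappa_f}{4g^2}+\frac{\kappa_f^2}{16}+\frac{g^2}{2},
\end{equation}
with minimum $1.67\,\gamma^{2/3}$ \cite{Jacobs2015}. That reference uses an RWA bath, but the Lyapunov equation with Eq.~\eqref{eq:env} gives the same leading terms. The optimum \eqref{eq:asymp} is $36\%$ lower. Schemes that suppress Stokes scattering \cite{Clark2017,Fujimoto2026} are admissible, so they can recover at most this difference. The same holds for nonlinear interactions that commute with $Q$.

Next we consider the gap between conditional and unconditional states. Take the apparatus of Ref.~\cite{Isaksen2022} with $\theta=\pi/2$, $\eta=1$ and $\kappa\to\infty$ at fixed $k=8g^2/\kappa$. The conditional covariances obey
\begin{equation}
\begin{gathered}
V^c_{QP}=2k(V^c_{QQ})^2,\quad V^c_{PP}=(1+4kV^c_{QP})V^c_{QQ},\\
2V^c_{QP}+4k(V^c_{QP})^2=k+2\gamma .
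\end{gathered}
\end{equation}
The conditional phonon number $n^c$ is then given by
\begin{equation}
(2n^c+1)^2=\Big(1+\frac{2\gamma}{k}\Big)\frac{1+\sqrt{1+4k(k+2\gamma)}}{2}.
\end{equation}
Choosing $k=\gamma^{1/3}$ gives $n^c\simeq\frac34\gamma^{2/3}$, so that
\begin{equation}
\frac{n_*}{n^c}\to\frac{(6\pi)^{2/3}}{5}\approx1.42\qquad(\gamma\to0).
\end{equation}
References~\cite{Danilishin2008,Isaksen2022} showed that feedback based on a given record generally fails to reach the conditional state of that record. Here \emph{no} admissible controller can maintain the conditional phonon number, whatever it measures.

Pulsed protocols may go below $n_*$ at isolated times, but they cannot stay there. For $t_w>\pi$, we combine the two inequalities \eqref{eq:bound} with $s^2=1-\pi^2/t_w^2$ and use $n_*(\gamma/s^2)\ge n_*(\gamma)$. This gives
\begin{equation}
\frac{V^h_{QQ}+V^h_{PP}}{2}\ge\sqrt{1-\frac{\pi^2}{t_w^2}}\,\Big(n_*(\gamma)+\frac12\Big)
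\end{equation}
for any initial state, including the ground state. For small $\gamma$, a fixed fractional gain over $n_*$ can only last for a time of order $\gamma^{-1/3}$.

\subsection{Mechanical squeezing}

Consider the quadrature $Q_\nu=Q\cos\nu+P\sin\nu$, fixed in the laboratory frame as in Ref.~\cite{Isaksen2022}. Since $\bar V_{QP}=0$, Eq.~\eqref{eq:region} with $s=|\cot\nu|$ gives, for $0<|\nu|<\pi/2$,
\begin{equation}
\inf\bar V_{Q_\nu Q_\nu}=|\sin2\nu|\Big[\frac12+n_*(\gamma\tan^2\nu)\Big].
\end{equation}

Position and momentum behave differently. Letting $s\to0$ in Eqs.~\eqref{eq:region} and \eqref{eq:curve}, we obtain
\begin{equation}\label{eq:mom}
\inf\bar V_{PP}=\frac23\sqrt{2\pi\gamma}.
\end{equation}
Momentum squeezing, $\bar V_{PP}<1/2$, can thus be maintained if and only if $\gamma<9/32\pi\approx0.0895$.

The position variance has no positive lower limit. In Ref.~\cite{Isaksen2022}, the feedback that minimizes it makes the momentum variance diverge. Equation~\eqref{eq:curve} gives the smallest momentum variance that is needed. For $\bar V_{QQ}\to0$ it reduces to
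\begin{equation}
\bar V_{QQ}\bar V_{PP}-\frac14\simeq\frac{3}{20}\big(24\pi\gamma\bar V_{QQ}^2\big)^{2/3}.
\end{equation}
At any $\gamma$, the optimal position-squeezed state therefore approaches a pure state as the squeezing grows. The cost is a control band centered on the increasing frequency $s\simeq1/(2\bar V_{QQ})$.

\section{Experimental feasibility}\label{sec:feas}

Equation~\eqref{eq:nstar} gives $n_*=1$ at $\alpha\approx1.323$, where $\gamma\approx1.71$. For a hot bath $\gamma=k_BT/\hbar\Omega_mQ_m$, with $Q_m=\Omega_m/\Gamma_m$. The usual order-of-magnitude criterion on the product of $Q_m$ and $f_m=\Omega_m/2\pi$ \cite{Aspelmeyer2014} thereby becomes a sharp threshold. At $300$~K, maintaining $n<1$ requires $Q_mf_m>3.7\times10^{12}$~Hz. Momentum squeezing requires $Q_mf_m>7.0\times10^{13}$~Hz.

As an example, take the membrane of Ref.~\cite{Rossi2018}, with $f_m=1.139$~MHz and $Q_m=1.03\times10^9$, at $300$~K. Then $\gamma=5.3\times10^{-3}$, $\alpha\approx0.438$ and $n_*\approx0.032$. The optimal band runs from $0.64\,\Omega_m$ to $1.57\,\Omega_m$. The network \eqref{eq:network} needs several optical modes that are much narrower than this band, but it needs no detection.

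The measurement-based version works with a bad cavity, but it is sensitive to the detection efficiency. By Appendix~\ref{app:real}, a finite efficiency replaces $\gamma$ with $\gamma+k(1-\eta)/2\eta$. A single filter cavity already reproduces Eq.~\eqref{eq:sideband}, and so improves on the exponent in Eq.~\eqref{eq:hom}. It uses $k\sim\gamma^{1/3}$ and therefore needs $1-\eta\lesssim\gamma^{2/3}$, a few percent in this example. This is well beyond the efficiency $\eta=0.77$ of Ref.~\cite{Rossi2018}. Loss, delay and limited power cannot invalidate the lower bounds, but they will keep an experiment above them.

\section{Conclusion}\label{sec:concl}

We have determined the time-averaged variances that can be maintained in a high-$Q$ oscillator by any controller coupled to its position. The optimum is given in closed form and is approached by linear time-invariant controllers. It improves the scaling of resonant homodyne LQG control from $\gamma^{1/2}$ to $\gamma^{2/3}$, and it gives the best possible prefactor. The result is exact for a white thermal force, and for a damped Ohmic bath we have shown that the cooling limit is recovered as $Q_m\to\infty$. The exact optimum at finite $Q_m$, for several mechanical modes, or at limited coupling strength remains open.

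\appendix

\section{Deriving the variance bounds}\label{app:bound}

Let $\psi$ be a purification of the joint state at $t=0$, and let $t_0\ge0$. We work in the Heisenberg picture, where the operators depend on the realization of $\xi$, and we write $\ev{\cdot}$ for the expectation in $\psi$. We subtract from $Q(t)$ and $P(t)$ their unconditional means. This preserves
\begin{equation}\label{eq:kin}
\dot Q=P,\qquad[Q(t),P(t)]=i .
\end{equation}

For a real linear combination $O$ of $Q$ and $P$, define
\begin{equation}
\chi_O(t,t')=i\,\E\ev{[O(t),Q(t')]}.
\end{equation}
This equals $-2\,\E\Imag\langle O(t)\psi|Q(t')\psi\rangle$, so it is bounded in terms of second moments. The Kubo formula states that $\delta\ev{O(t)}/\delta\xi(t')=i\ev{[O(t),Q(t')]}$ for $t'<t$. It gives the exact first derivative about each realization of $\xi$ and does not require linear dynamics. Gaussian integration by parts then yields
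\begin{equation}\label{eq:novikov}
\E\big[\ev{O(t)}\,\xi(t')\big]=2\gamma\,\chi_O(t,t'),\qquad0<t'<t,
\end{equation}
to be read after integration against a test function of $t'$. One may first apply this to bounded truncations of $O$. Both sides converge when the truncation is removed, because the second moments are finite.

Projecting the random variable $\ev{O(t)}$ onto the linear functionals of $\xi$ cannot increase its mean square. By Eq.~\eqref{eq:novikov},
\begin{equation}\label{eq:bessel}
\E\ev{O(t)}^2\ge2\gamma\int_0^t\chi_O(t,t')^2\,dt'.
\end{equation}

Now define the windowed operators $A=hQ$ and $B=\dot A=hP+\dot hQ$. Using $\dot V_{QQ}=2V_{QP}$ and integrating by parts,
\begin{subequations}\label{eq:AB}
\begin{align}
\int\E\ev{A^2}\,dt&=V^h_{QQ},\\
\int\E\ev{B^2}\,dt&=\int(h^2V_{PP}-h\ddot hV_{QQ})\,dt\nonumber\\
&=V^h_{PP}+\frac{\pi^2}{t_w^2}V^h_{QQ}.
\end{align}
\end{subequations}
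Let $z(t)=(A(t)-\ev{A(t)})\psi$, with the inner product $(u,v)=\E\langle u|v\rangle$. The variances split into two parts,
\begin{equation}\label{eq:split}
\begin{split}
\E\ev{A^2}&=\|z\|^2+\E\ev{A}^2,\\
\E\ev{B^2}&=\|\dot z\|^2+\E\ev{B}^2 .
\end{split}
\end{equation}
We bound each part in turn.

\emph{Quantum part.} Let $\mu(\omega)=\|\int z(t)e^{-i\omega t}dt\|^2/2\pi\ge0$. The function $z$ vanishes at the ends of the window, so Plancherel's theorem gives
\begin{equation}
\int\|z\|^2dt=\int\mu\,d\omega,\qquad\int\|\dot z\|^2dt=\int\omega^2\mu\,d\omega .
\end{equation}
For $\omega>0$ define $p(\omega)=2\omega[\mu(\omega)-\mu(-\omega)]$. Since $\mu(\omega)+\mu(-\omega)\ge|p|/2\omega$,
\begin{equation}\label{eq:quantum}
\int\|z\|^2dt\ge\int_0^\infty\frac{|p|}{2\omega}d\omega,\quad
\int\|\dot z\|^2dt\ge\int_0^\infty\frac{\omega|p|}{2}d\omega .
\end{equation}
In particular $p$ and $p/\omega$ are integrable.

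\emph{Sum rule.} Define the averaged response
\begin{equation}\label{eq:chi}
\chi(\tau)=\int\chi_A(t,t-\tau)\,h(t-\tau)\,dt .
\end{equation}
Numbers drop out of commutators, so
\begin{equation}\label{eq:sine}
\begin{split}
\chi(\tau)&=2\Imag\int\big(z(t-\tau),z(t)\big)dt\\
&=2\int\mu\sin\omega\tau\,d\omega=\int_0^\infty p\,\frac{\sin\omega\tau}{\omega}\,d\omega .
\end{split}
\end{equation}
Shifting $t\to t+\tau$ in Eq.~\eqref{eq:chi} and differentiating gives
\begin{equation}\label{eq:cosine}
\begin{split}
\dot\chi(\tau)&=\int\chi_B(t,t-\tau)\,h(t-\tau)\,dt\\
&=\int_0^\infty p\cos\omega\tau\,d\omega .
\end{split}
\end{equation}
By Eq.~\eqref{eq:kin}, $\chi_B(t,t)=h(t)$. Setting $\tau=0$ therefore gives $\int p\,d\omega=\int h^2dt=1$.

\emph{Thermal part.} The Cauchy--Schwarz inequality in Eq.~\eqref{eq:chi} gives $\chi(\tau)^2\le\int_{t\ge\tau}\chi_A(t,t-\tau)^2dt$. We integrate over $\tau>0$ and use Eq.~\eqref{eq:bessel}, followed by Plancherel's theorem for the sine transform \eqref{eq:sine}:
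\begin{equation}\label{eq:thermalQ}
\int\E\ev{A}^2dt\ge2\gamma\int_0^\infty\chi^2d\tau=\pi\gamma\int_0^\infty\frac{p^2}{\omega^2}d\omega .
\end{equation}
The same steps applied to Eq.~\eqref{eq:cosine} give
\begin{equation}\label{eq:thermalP}
\int\E\ev{B}^2dt\ge2\gamma\int_0^\infty\dot\chi^2d\tau=\pi\gamma\int_0^\infty p^2d\omega .
\end{equation}
Inserting Eqs.~\eqref{eq:quantum}, \eqref{eq:thermalQ} and \eqref{eq:thermalP} into Eqs.~\eqref{eq:AB} and \eqref{eq:split} proves Eq.~\eqref{eq:bound}.

\section{The optimal line shape}\label{app:min}

Write $(\VQ+\VP)/2=\int(c_1|p|+c_2p^2)\,d\omega$ with
\begin{equation}
c_1=\frac{\omega+\omega^{-1}}{4},\qquad c_2=\frac{\pi\gamma}{2}(1+\omega^{-2}).
\end{equation}
With $\lambda=\frac12\sec\alpha$, Eq.~\eqref{eq:pstar} reads $2c_2p_*=[\lambda-c_1]_+$. Every real $p$ satisfies
\begin{equation}
c_1|p|+2c_2p_*p\ge\lambda p,
\end{equation}
with equality for $p=p_*$. For $p\ge0$ this holds because $c_1+2c_2p_*\ge\lambda$, and for $p<0$ because $2c_2p_*\le\lambda$. We also have $p^2\ge2pp_*-p_*^2$. For normalized $p$ it follows that
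\begin{equation}\label{eq:dual}
\begin{split}
\frac{\VQ+\VP}{2}&\ge\int\big[c_1|p|+c_2(2pp_*-p_*^2)\big]d\omega\\
&\ge\lambda-\int c_2p_*^2\,d\omega .
\end{split}
\end{equation}
Both inequalities become equalities for $p=p_*$, provided that $p_*$ is normalized.

To evaluate the integrals, put $\omega=e^x$ and $\varphi=\sec\alpha\sech x-1$. Then $p_*=e^x\varphi/4\pi\gamma$ on $|x|\le x_0$, where $\cosh x_0=\sec\alpha$ and $\sinh x_0=\tan\alpha$. Over this interval $\int\sech x\,dx=2\alpha$. Since $\varphi$ is even,
\begin{equation}
\int p_*\,d\omega=\frac{1}{4\pi\gamma}\int\varphi\cosh2x\,dx=\frac{\gamma_\alpha}{\gamma},
\end{equation}
so normalization requires $\gamma_\alpha=\gamma$. Using $\varphi^2+2\varphi=\sec^2\alpha\sech^2x-1$ and $\cosh3x=4\cosh^3x-3\cosh x$, we find
\begin{align}
\VQ[p_*]&=\int\frac{(\varphi^2+2\varphi)\cosh x}{16\pi\gamma}dx=\frac{\alpha\sec^2\alpha-\tan\alpha}{8\pi\gamma},\\
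\VP[p_*]&=\int\frac{(\varphi^2+2\varphi)\cosh3x}{16\pi\gamma}dx=\frac{\tan^3\alpha}{3\pi\gamma}-3\VQ[p_*].
\end{align}
At $\gamma=\gamma_\alpha$ these are $v_Q$ and $v_P$ of Eq.~\eqref{eq:param}.

For $\alpha\to0$ we have $\gamma_\alpha\simeq\alpha^3/6\pi$, $v_Q\simeq\frac12-\frac{\alpha^2}{20}$ and $v_P\simeq\frac12+\frac{7\alpha^2}{20}$. For $\alpha\to\pi/2$ we have $\gamma_\alpha\simeq1/(2\pi\cos^2\alpha)$, $v_Q\to\pi/8$ and $v_P\simeq2/(3\cos\alpha)$. These give the limiting forms in the main text.

\section{Realizing the optimal response}\label{app:real}

Let $p$ be as in the sufficiency statement, and let $\chi_p$ be given by Eq.~\eqref{eq:couplings}. Because $p$ is Lipschitz, $\chi_p$ is continuous on $\Imag z\ge0$, with $\Imag\chi_p(\omega)=\pi p(\omega)/2\omega$ for $\omega>0$.

The function $\chi_p$ has no zeros there. Its imaginary part is nonzero if $z^2$ is not real or lies inside the band. It is positive for $z^2\le\omega_-^2$ and negative for $z^2\ge\omega_+^2$. At infinity $1/\chi_p=m-z^2+O(z^{-2})$, with $m=\int\nu^2p\,d\nu$. Cauchy's formula in the variable $z^2$ therefore gives
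\begin{equation}\label{eq:stieltjes}
\frac1{\chi_p}=m-z^2-\Sigma_p,\qquad\Sigma_p(z)=\int\frac{\varrho(\nu)\,d\nu}{\nu^2-z^2},
\end{equation}
with the continuous density $\varrho=p/|\chi_p|^2$. The function $\Sigma_p$ is uniformly continuous on $\Imag z\ge0$, and $|\chi_p|\le C/(1+|z|^2)$ for some constant $C$.

Put $a=\kappa_f/2$. Eliminating the optical modes from the Langevin equations of the network \eqref{eq:network} gives its susceptibility and its symmetrized optical force spectrum,
\begin{align}
\frac1{\chi(z)}&=1-z^2-\sum_j\frac{4g_j^2\Delta_j}{\Delta_j^2-(z+ia)^2},\label{eq:chinet}\\
S_F(\omega)&=\sum_j\sum_\pm\frac{2g_j^2a}{a^2+(\omega\pm\Delta_j)^2}.
\end{align}
If $1/\chi$ has no zeros in $\Imag z\ge0$, the network is stable. Its variances are then
\begin{equation}\label{eq:varnet}
(V_{QQ},V_{PP})=\int_{-\infty}^\infty(1,\omega^2)\,|\chi|^2(2\gamma+S_F)\frac{d\omega}{2\pi}.
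\end{equation}

For the band modes, Eq.~\eqref{eq:couplings} says that $4g_j^2\Delta_j=\varrho(\Delta_j)\delta$. As $\delta\to0$, their sum in Eq.~\eqref{eq:chinet} converges uniformly to $\Sigma_p(z+ia)$. As $a\to0$, this in turn converges uniformly to $\Sigma_p(z)$. In the same limits their part of $S_F$ converges in $L^1$ to $\pi\varrho(|\omega|)/2|\omega|$.

For the spring mode we take $4g_0^2/\Delta_0=1-m$, with $\Delta_0$ of the same sign as $1-m$, and let $|\Delta_0|\to\infty$ at fixed $a$. (It is omitted if $m=1$.) We have $|\Delta_0^2-(z+ia)^2|\ge a|\Delta_0|$. Its term in Eq.~\eqref{eq:chinet} thus differs from $1-m$ by at most $|1-m|\,|z+ia|^2/a|\Delta_0|$. Its contribution to $\int S_F\,d\omega/(1+\omega^2)$ is $O(1/|\Delta_0|)$.

Comparing with Eq.~\eqref{eq:stieltjes}, we conclude that
\begin{equation}
\sup_{\Imag z\ge0}\frac{|1/\chi-1/\chi_p|}{1+|z|^2}\to0 .
\end{equation}
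Hence $\chi_p/\chi\to1$ uniformly, and the network is eventually stable. In Eq.~\eqref{eq:varnet}, $|\chi|^2S_F$ may be replaced in the limit by $\pi p(|\omega|)/2|\omega|$, which gives the linear terms of Eq.~\eqref{eq:functionals}. The terms with $2\gamma$ give the quadratic ones, by the equalities in Eqs.~\eqref{eq:thermalQ} and \eqref{eq:thermalP}. This proves sufficiency.

For the measurement-based version we use two standard rules, with $\mathcal D[L]\rho=L\rho L^\dagger-\{L^\dagger L,\rho\}/2$.

(i) A field that passes systems with coupling operators $L_1$ and then $L_2$ acts through $L=L_1+L_2$. It also adds the Hamiltonian $(L_2^\dagger L_1-L_1^\dagger L_2)/2i$ \cite{Gough2009}.

(ii) Let the output be detected with efficiency $\eta$, giving a current $I$ with mean $\langle L+L^\dagger\rangle$. Feedback through the Hamiltonian $I(t)F$ adds $(L^\dagger F+FL)/2$ to the Hamiltonian. It replaces $\mathcal D[L]$ with $\mathcal D[L-iF]+\frac{1-\eta}{\eta}\mathcal D[F]$ \cite{Wiseman2010}.

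The resonant bad cavity has $L_1=i\sqrt k\,Q$. Let $\bar g^2=\sum_jg_j^2$, and couple the filter to the line through $L_2=\sqrt{\kappa_f}\,c$ with $c=\sum_jg_ja_j/\bar g$. The filter modes orthogonal to $c$ decay at the rate $\kappa_f$ into unmonitored ports. Choose $F=\sqrt k\,Q$, applied for instance by a separate beam.

Then $L-iF=L_2$, so the dissipators sum to $\kappa_f\sum_j\mathcal D[a_j]$. The two added Hamiltonians sum to $\sqrt{k\kappa_f}\,Q(c+c^\dagger)$, which equals $2Q\sum_jg_jX_j$ for $k=2\bar g^2/\kappa_f$. This is the network \eqref{eq:network}, with the additional term $k(1-\eta)\mathcal D[Q]/\eta$. Since Eq.~\eqref{eq:env} equals $2\gamma\mathcal D[Q]\rho$, that term shifts $\gamma$ as stated in Sec.~\ref{sec:feas}.

\section{Resonant homodyne feedback}\label{app:hom}

Consider the scheme of Ref.~\cite{Isaksen2022} with any stabilizing linear time-invariant feedback. This includes the LQG controller at every finite feedback cost, so a lower bound also holds in the zero-cost limit. We may take $g\sin\theta\neq0$, since otherwise the record contains no information about the oscillator.

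After the known feedback signal is removed, the record is proportional to $Q+Z$. With $X^\theta_{\rm in}$ the input vacuum quadrature at angle $\theta$, the imprecision $Z$ and the backaction force $F_{\rm ba}$ are
\begin{equation}
Z=-\frac{(\kappa/2+i\omega)X^\theta_{\rm in}}{2g\sqrt\kappa\sin\theta}+Z_{\rm loss},\quad
F_{\rm ba}=-\frac{2g\sqrt\kappa\,X^0_{\rm in}}{\kappa/2-i\omega}.
\end{equation}
Here $Z_{\rm loss}$ is the independent noise due to $\eta<1$. The symmetrized spectra are
\begin{equation}
S_{FF}=\frac{2g^2\kappa}{\omega^2+\kappa^2/4},\quad S_{ZZ}=\frac1{4\beta},\quad S_{ZF}=\frac{\cot\theta}{2},
\end{equation}
where $\beta(\omega)=\eta S_{FF}\sin^2\theta$. In terms of the closed-loop susceptibility $\chi$,
\begin{equation}
Q=\chi(\xi+F_{\rm ba})-[1-(1-\omega^2)\chi]Z .
\end{equation}

Let $r=1-\omega^2+2\beta\cot\theta$ and $M=r^2+4\beta(\beta+2\gamma)$. We complete the square, use $S_{FF}-\beta\cot^2\theta\ge\beta$, and then minimize over the real part of $\chi$:
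\begin{equation}
\begin{split}
S_{QQ}&\ge(\beta+2\gamma)|\chi|^2+\frac{|1-r\chi|^2}{4\beta}\\
&\ge\frac{\beta+2\gamma}{M}+\frac{M(\Imag\chi)^2}{4\beta}.
\end{split}
\end{equation}
All integrals below run over $\omega>0$. We have $n+\frac12=\int(1+\omega^2)S_{QQ}\,d\omega/2\pi$ and the sum rule $\int\omega\Imag\chi\,d\omega=\pi/2$. Define
\begin{equation}
w(\omega)=\frac{2\omega^2\beta}{\pi(1+\omega^2)M},\qquad W=\int w\,d\omega .
\end{equation}
By the sum rule and the Cauchy--Schwarz inequality, the term with $\Imag\chi$ contributes at least $1/16W$ to $n+\frac12$. The other term contributes $\int w\,(1+2\gamma/\beta)(\omega+\omega^{-1})^2d\omega/4$. Therefore
\begin{equation}\label{eq:hombound}
n\ge\frac{(4W-1)^2}{16W}+\int w\Big[\frac{2\gamma}{\beta}+\frac{(\omega-\omega^{-1})^2}{4}\Big]d\omega .
\end{equation}

Take any sequence of parameters with $\gamma\to0$. We may assume $n\to0$, since otherwise there is nothing to prove. Equation~\eqref{eq:hombound} then forces $W\to1/4$, with the weight $w$ concentrating at $\omega=1$. Let $b=\beta(1)$. For every $\kappa$, the ratio $\beta/b$ lies between $1$ and $\omega^{-2}$. Hence $\int(2\gamma w/\beta)\,d\omega\ge[1-o(1)]\,\gamma/2b$.

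Next we show that $b/|\sin\theta|\to0$. Suppose instead that $b/|\sin\theta|\ge\epsilon$ along a subsequence. On a neighborhood of $\omega=1$ that depends only on $\epsilon$, we then have $|1-\omega^2|\le\beta/|\sin\theta|$ and $\beta\ge b/2$. There
\begin{equation}
M\ge|1-\omega^2+2\beta(\cot\theta+i)|^2\ge\frac{\beta^2}{\sin^2\theta},
\end{equation}
so $\beta/M\le2/\epsilon$. Thus $w$ is uniformly bounded near $\omega=1$, which contradicts its concentration.

It follows that $M\to(1-\omega^2)^2$ pointwise. By Fatou's lemma,
\begin{equation}
\begin{split}
&\liminf\frac1b\int w\,\frac{(\omega-\omega^{-1})^2}{4}\,d\omega\\
&\qquad\ge\int\frac{\min(1,\omega^{-2})}{1+\omega^2}\frac{d\omega}{2\pi}=\frac1{2\pi}.
\end{split}
\end{equation}
Altogether $n\ge[1-o(1)](\gamma/2b+b/2\pi)\ge[1-o(1)]\sqrt{\gamma/\pi}$, which proves Eq.~\eqref{eq:hom}.

\section{Finite quality factor}\label{app:finiteQ}

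We replace Eq.~\eqref{eq:env} with a bath of oscillators coupled to $Q$ \cite{Caldeira1983}, initially thermal and uncorrelated with the rest. Let $\Lambda=k_BT/\hbar\Omega_m$ and $\Gamma_m=\gamma/\Lambda$. The bath adds $-\Sigma_b$ to the inverse susceptibility, with the Drude form $\Sigma_b(z)=i\Gamma_mz/(1-iz/\omega_D)$ and a fixed ratio $\omega_D/\Lambda$. We show that the infimum of $n$ over admissible controllers tends to $n_*(\gamma)$ as $\Lambda\to\infty$.

A thermal state is a Gaussian mixture of displaced vacuum states. The bath is therefore equivalent to a zero-temperature bath, which we count as part of the controller, and a classical Gaussian force $\xi$ with spectrum
\begin{equation}
S_\xi(\omega)=\frac{2\Gamma_m|\omega|}{(e^{|\omega|/\Lambda}-1)(1+\omega^2/\omega_D^2)}\le2\gamma .
\end{equation}
This has the form $2\gamma\sigma(\omega/\Lambda)$, where $\sigma(0)=1$ and both $\sigma$ and $\sigma'$ are square integrable. The covariance $R(t)$ of $\xi$ is thus integrable, and $R*f\to2\gamma f$ in $L^1$ for every integrable $f$.

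Let $f_Q(\tau)=\int p_*\,\omega^{-1}\sin\omega\tau\,d\omega$ and $f_P(\tau)=\int p_*\cos\omega\tau\,d\omega$ for $\tau>0$, and let both vanish for $\tau<0$. Two integrations by parts show that they decay as $\tau^{-2}$. Hence
\begin{equation}
\epsilon_\Lambda=\sum_{O=Q,P}\|R*f_O-2\gamma f_O\|_1\to0 .
\end{equation}

The quantum part and the sum rule in Appendix~\ref{app:bound} are unchanged. Equation~\eqref{eq:novikov} becomes $\E[\ev{O(t)}\xi(t')]=\int_0^t\chi_O(t,u)R(u-t')\,du$. Put $\zeta=\int f_O(\tau)\xi(t-\tau)\,d\tau$. From $x^2\ge2x\zeta-\zeta^2$ and $S_\xi\le2\gamma$,
\begin{equation}
\begin{split}
\E\ev{O(t)}^2\ge{}&2\int_0^t\chi_O(t,t-\tau)\,(R*f_O)(\tau)\,d\tau\\
&-2\gamma\|f_O\|_2^2 .
\end{split}
\end{equation}
We multiply by $h(t)^2$, integrate over $t$, and let $t_w\to\infty$. The functions $h(t)-h(t-\tau)$ and $\dot h$ tend to zero in $L^2$, and $\chi_O$ is bounded. By dominated convergence, the averages of $\chi_Q$ and $\chi_P$ may be replaced with $\chi(\tau)$ and $\dot\chi(\tau)$ of Eqs.~\eqref{eq:chi} and \eqref{eq:cosine}, at an error $o(1)$.

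Both of these functions are bounded by $2\int(1+\omega^2)\mu\,d\omega\le4(n+\frac12)+o(1)$. We can therefore replace $R*f_O$ with $2\gamma f_O$ at a cost proportional to $\epsilon_\Lambda$. Parseval's identity and Eq.~\eqref{eq:quantum} then give
\begin{equation}
\begin{split}
n+\tfrac12\ge{}&\int\big[c_1|p|+c_2(2pp_*-p_*^2)\big]d\omega\\
&-4\epsilon_\Lambda(n+\tfrac12)-o(1).
\end{split}
\end{equation}
By Eq.~\eqref{eq:dual}, every admissible controller satisfies
\begin{equation}
n+\frac12\ge\frac{n_*(\gamma)+1/2}{1+4\epsilon_\Lambda},
\end{equation}
where $\epsilon_\Lambda$ does not depend on the controller.

For the converse, fix a stable network from Appendix~\ref{app:real}. Since $|\Sigma_b(z)|\le\Gamma_m|z|$ on $\Imag z\ge0$, the network remains stable for large $\Lambda$, and the ratio of its new and old susceptibilities tends uniformly to $1$. The full force spectrum of the bath, $S_\xi+|\Imag\Sigma_b|$, is bounded by $\gamma(2+\omega_D/2\Lambda)$ and tends pointwise to $2\gamma$. By dominated convergence the variances tend to those of Eq.~\eqref{eq:varnet}, which completes the proof.

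\end{document}
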